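\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[noncommuting commutators]{Groups with no infinite set of pairwise noncommuting commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Erd\H{o}s, B. H. Neumann proved that a group with no infinite set of pairwise noncommuting elements is a union of finitely many abelian subgroups. We prove the corresponding theorem for commutators. If an arbitrary group $G$ has no infinite set of pairwise noncommuting commutators, then the commutators are covered by finitely many abelian subgroups and $G'$ is virtually abelian. We characterize these groups and show that $G''$ has finite exponent, is finite if $G$ is finitely generated, and can be infinite otherwise. This settles a problem of Fern\'andez-Alcober and Shumyatsky. For residually finite and profinite groups the covering theorem is obtained for all multilinear commutator words.
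\end{abstract}

\maketitle

\section{Introduction}

A subset of a group is called noncommuting if no two distinct elements of it commute. Erd\H{o}s asked whether the noncommuting subsets of a group must be of bounded size once they are all finite. B. H. Neumann \cite{erd} showed that the answer is positive. Combined with an observation of Baer (see \cite[Theorem 4.16]{rob}), his result reads as follows.

\begin{theorem}\label{neumann}
A group has no infinite noncommuting subset if and only if it is covered by finitely many abelian subgroups, and this happens if and only if it is central-by-finite.
\end{theorem}

Later Pyber \cite{pyb} bounded the index of the centre by an exponential function of the maximal size of a noncommuting subset.

Much less is known when the hypothesis concerns only the commutators of a group $G$ or, more generally, the values of a word $w$. Fern\'andez-Alcober and Shumyatsky \cite{FAS} proved that if the commutators are covered by finitely many cyclic subgroups, then $G'$ is finite or cyclic. They asked whether $G''$ is finite whenever the commutators are covered by finitely many abelian subgroups. This is Problem 3.5 in the survey \cite{surv}, and Problem 3.6 there is the same question for countable coverings in profinite groups. In the profinite setting, a covering of the $w$-values by countably many nilpotent subgroups is known to force the verbal subgroup to be finite-by-nilpotent. This was shown in \cite{shu} for commutators and in \cite{dms} for all multilinear commutator words.

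In this paper we solve both problems, starting from the weaker hypothesis of Erd\H{o}s, in which no covering is given. The proof of Theorem \ref{neumann} builds noncommuting sets by multiplying elements together, and so it breaks down for commutators.

Recall that a single variable is a multilinear commutator word, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutator words in disjoint sets of variables. Our first result deals with groups having enough finite quotients.

\begin{theorem}\label{main1}
Let $w$ be a multilinear commutator word. Suppose that $G$ is either a residually finite group with no infinite noncommuting set of $w$-values, or a profinite group with no noncommuting set of $w$-values of cardinality $2^{\aleph_0}$. Then the $w$-values of $G$ are covered by finitely many abelian subgroups.
\end{theorem}

In particular, if countably many abelian subgroups cover the $w$-values of a profinite group, then finitely many suffice.

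For ordinary commutators no assumption on the group is needed. Below, a group is virtually abelian if it has an abelian subgroup of finite index, and a number is $n$-bounded if it does not exceed some function of $n$ alone.

\begin{theorem}\label{main2}
For an arbitrary group $G$ the following conditions are equivalent.
\begin{enumerate}
\item There is no infinite noncommuting set of commutators in $G$;
\item The noncommuting sets of commutators in $G$ are of bounded size;
\item The commutators of $G$ are covered by finitely many abelian subgroups;
\item $G$ has a normal subgroup $T$ of finite index such that $\langle T,x,y\rangle'$ is central-by-finite for all $x,y\in G$.
\end{enumerate}
These conditions imply that $G'$ is virtually abelian. If every noncommuting set of commutators has at most $n$ elements, then $G'$ has an abelian subgroup of $n$-bounded index and the number of subgroups in {\rm (3)} can be taken to be $n$-bounded.
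\end{theorem}

The main tool is an analogue for commutators, valid in amenable groups, of B. H. Neumann's lemma \cite{bhn} that subgroups of infinite index can be omitted from a finite covering of a group (Proposition \ref{cover}). Its proof is probabilistic and relies on the BFC-theorem and on a theorem of Schlichting and Bergman--Lenstra. The bounds in Theorem \ref{main2} come from a compactness argument and are not explicit.

The problems mentioned above can now be answered in full.

\begin{theorem}\label{main3}
Let $G$ be a group satisfying the conditions of Theorem \ref{main2}. Then $G''$ has finite exponent. If $G$ is finitely generated, then $G'$ is central-by-finite and so $G''$ is finite. On the other hand, for each odd prime $p$ there is a pro-$p$ group whose commutators are covered by finitely many closed abelian subgroups and whose second commutator subgroup is infinite.
\end{theorem}

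Thus, for commutators the first equivalence in Theorem \ref{neumann} survives in all groups, whereas the second holds for finitely generated groups and fails in general. We have not been able to find a common generalization of Theorems \ref{main1} and \ref{main2}, and leave the following question open.
\medskip

\noindent {\it Let $w$ be a multilinear commutator word in at least three variables and $G$ any group with no infinite noncommuting set of $w$-values. Are the $w$-values covered by finitely many abelian subgroups?}
\medskip

Sections 2, 3 and 4 are devoted to Theorems \ref{main1}, \ref{main2} and \ref{main3}, in that order.

\section{Proof of Theorem \ref{main1}}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Subgroups are not assumed to be closed, even in a profinite group. Expanding the left-hand side, one checks the identity
\begin{equation}\label{id}
[sx,ty]=\bigl([y^{-1},s]\,[s,t]\,[t,x^{-1}]\bigr)^{yx}\,[x,y].
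\end{equation}

Let $w$ be a multilinear commutator word in $k$ variables, $G$ a group, $T$ a normal subgroup of $G$, and $a=(a_1,\ldots,a_k)\in G^k$. Put $aT=a_1T\times\cdots\times a_kT$. We will filter the $w$-values on $aT$ according to the number of variables that are allowed to move. Induction on such a number is familiar from the work of Detomi, Morigi and Shumyatsky (see for instance \cite{dms}). Here we need a version that avoids normal closures in $G$.

For $j\geq1$ define normal subgroups $B_j(a,T)$ of $T$ by induction on $k$. If $k=1$, let $B_1(a,T)=T$ and $B_j(a,T)=1$ for $j\geq2$. Suppose that $w=[u,v]$. Let $x=u(a)$ and $y=v(a)$, each word being evaluated on its own entries of $a$, and let $U_j$ and $V_j$ be the subgroups already attached to $u$ and $v$. Denote by $\widetilde B_j(a,T)$ the normal closure in $T$ of the elements
\begin{equation}\label{gens}
\begin{gathered}
{}[y^{-1},s]\quad (s\in U_j),\qquad [x^{-1},t]\quad (t\in V_j),\\
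[s,t]\quad (s\in U_i,\ t\in V_l,\ \ i,l\geq1,\ i+l\geq j),
\end{gathered}
\end{equation}
and set $B_j(a,T)=\widetilde B_j(a,T)^{yx}$. It is immediate by induction that $B_{j+1}(a,T)\leq B_j(a,T)$, that $B_j(a,T)=1$ for $j>k$, and that $B_j(a,T)\leq B_j(a,N)$ for every normal subgroup $N$ containing $T$.

\begin{lemma}\label{first}
The subgroup $B_1(a,T)$ is generated by the elements $w(b)w(a)^{-1}$, where $b\in aT$.
\end{lemma}

\begin{proof}
This is clear if $k=1$, so let $w=[u,v]$. Let $D$ be the subgroup generated by these elements. It lies in $T$, and it is normal in $T$ because $aT$ is invariant under conjugation by $T$. By induction the sets
$$X=\{u(b)x^{-1};\ b\in aT\},\qquad Y=\{v(b)y^{-1};\ b\in aT\}$$
generate $U_1$ and $V_1$. Both sets contain $1$. Since $u$ and $v$ have no common variables, (\ref{id}) shows that $E=D^{(yx)^{-1}}$ is generated by the products $[y^{-1},s][s,t][t,x^{-1}]$ with $s\in X$ and $t\in Y$. Hence $E\leq\widetilde B_1(a,T)$.

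Taking $t=1$ and then $s=1$, we see that each of the three factors belongs to $E$. Therefore $[U_1,V_1]\leq E$. The homomorphisms $s\mapsto sE$ and $s\mapsto ysy^{-1}E$ from $T$ to $T/E$ agree on $X$ and hence on $U_1$. So $[y^{-1},U_1]\leq E$, and likewise $[x^{-1},V_1]\leq E$. Thus $E=\widetilde B_1(a,T)$.
\end{proof}

\begin{lemma}\label{shift}
Let $T\leq N$ be normal subgroups of $G$ and $j\geq1$. Then $B_j(a,T)B_{j+1}(a,N)$ is a normal subgroup of $N$ containing $B_j(b,T)$ for every $b\in aN$.
\end{lemma}

\begin{proof}
Again the case $k=1$ is obvious. Let $w=[u,v]$, and let $U_i^*,V_i^*$ be the subgroups defined as $U_i,V_i$, with $N$ in place of $T$. By induction $P_i=U_iU_{i+1}^*$ and $Q_i=V_iV_{i+1}^*$ are normal in $N$. Note that $P_i\leq U_i^*$ and $Q_i\leq V_i^*$. Put
$$E=\widetilde B_{j+1}(a,N),\qquad F=\widetilde B_j(a,T)E.$$
We first check that
\begin{equation}\label{inF}
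[y^{-1},P_j]\leq F,\quad [x^{-1},Q_j]\leq F,\quad [P_i,Q_l]\leq F\ \text{ if } i+l\geq j.
\end{equation}
If $s^*\in U_{j+1}^*$ and $s\in U_j$, then $[y^{-1},s^*s]=[y^{-1},s][y^{-1},s^*]^s\in F$. This gives the first inclusion, and the second is symmetric. For the third, take $s^*\in U_{i+1}^*$, $s\in U_i$, $t^*\in V_{l+1}^*$ and $t\in V_l$. Modulo $E$ the element $s^*$ centralizes $V_l^*$ and $t^*$ centralizes $U_i^*$. Hence $[s^*s,t^*t]\in[s,t]E\subseteq F$.

Next we show that $F$ is normal in $N$. It suffices to see that $F$ contains the $N$-conjugates of the elements (\ref{gens}). For the elements $[s,t]$ this follows from (\ref{inF}). Let $s\in U_j$ and $g\in N$, and set $h=g^y$. Then $g=hz$, where $z=y^hy^{-1}$, and $z\in V_1^*$ by Lemma \ref{first}. We have
$$[y^{-1},s]^g=(s^{hy^{-1}})^{-1}s^{hz}=[y^{-1},s^h]\,[s^h,z].$$
Here $s^h\in P_j$, so the first factor is in $F$, while the second is in $[U_j^*,V_1^*]\leq E$. The elements $[x^{-1},t]$ are treated symmetrically.

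Finally, let $b\in aN$. By induction the subgroups attached to $u$ and $v$ at $(b,T)$ are contained in the corresponding $P_i$ and $Q_i$. By Lemma \ref{first} we have $v(b)=zy$ for some $z\in V_1^*$. So for $s\in P_j$,
$$v(b)\,s\,v(b)^{-1}=z(ysy^{-1})z^{-1}\equiv zsz^{-1}\equiv s \pmod F.$$
In the same way $[u(b)^{-1},Q_j]\leq F$. Together with (\ref{inF}) this yields $\widetilde B_j(b,T)\leq F$. Since $v(b)u(b)\in Nyx$, we obtain
$$B_j(b,T)\leq F^{yx}=B_j(a,T)B_{j+1}(a,N),$$
and the lemma follows.
\end{proof}

Let $B_0(a,T)$ be the subgroup generated by all $w(b)$ with $b\in aT$. By Lemma \ref{first} it equals $\langle w(a),B_1(a,T)\rangle$. Hence, whenever $T\leq N$ and $b\in aN$,
\begin{equation}\label{key}
B_j(b,T)\leq\langle B_j(a,T),B_{j+1}(a,N)\rangle\quad\text{for all } j\geq0.
\end{equation}

Say that subgroups $P$ and $R$ virtually commute if some finite-index subgroup of $P$ centralizes some finite-index subgroup of $R$. This property passes to subgroups of $P$ and $R$.

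\begin{lemma}\label{virt}
Suppose that $P$ normalizes $Q$ and both $P$ and $Q$ virtually commute with $R$. Then $PQ$ virtually commutes with $R$.
\end{lemma}

\begin{proof}
There are finite-index subgroups $P_0,Q_0,R_0$ of $P,Q,R$ such that $H=\langle P_0,Q_0\rangle$ centralizes $R_0$. It remains to note that $[PQ:HQ]\leq[P:P_0]$ and $[HQ:H]\leq[Q:Q_0]$.
\end{proof}

Fix a nonempty family $\mathcal T$ of finite-index normal subgroups of $G$ which is closed under finite intersections. The sets $aT$ with $a\in G^k$ and $T\in\mathcal T$ will be called boxes. The second part of the next result will be used in Section 3.

\begin{proposition}\label{uniform}\
\begin{enumerate}
\item If every box contains a box $bT$ with $B_0(b,T)$ abelian, then there is $T\in\mathcal T$ such that $B_0(a,T)$ is abelian for all $a\in G^k$.
\item If every box contains a box $bT$ with $B_1(b,T)$ virtually abelian, then there is $T\in\mathcal T$ such that $B_1(a,T)$ is virtually abelian for all $a\in G^k$.
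\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $r=0$ and write $P\perp Q$ if $[P,Q]=1$. In case (2) put $r=1$ and write $P\perp Q$ if $P$ and $Q$ virtually commute. We show by downward induction on $d$ that there is $N\in\mathcal T$ such that
$$B_i(a,N)\perp B_j(a,N)\quad\text{for all } a\in G^k \text{ and } i,j\geq r \text{ with } i+j\geq d.$$
The case $d=2r$ is the proposition. For $d=2k+1$ one of the two subgroups is trivial, so any $N$ will do.

Suppose that $N$ works for $d+1$. There are only finitely many boxes $aN$. By the hypothesis we can choose a point $a$ in each of them, and a single $T\in\mathcal T$ contained in $N$, such that $B_r(a,T)\perp B_r(a,T)$ for all the chosen points. Let $b\in G^k$, let $a$ be the chosen point in $bN$, and let $i,j\geq r$ with $i+j\geq d$. Then $B_i(a,T)\perp B_j(a,T)$ by the choice of $T$, while the choice of $N$ gives
\begin{gather*}
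B_i(a,T)\perp B_{j+1}(a,N),\qquad B_{i+1}(a,N)\perp B_j(a,T),\\
B_{i+1}(a,N)\perp B_{j+1}(a,N).
\end{gather*}
Now (\ref{key}) implies $B_i(b,T)\perp B_j(b,T)$. In case (2) we use Lemma \ref{virt} here, which applies since $B_{i+1}(a,N)$ and $B_{j+1}(a,N)$ are normal in $N$. Thus $T$ works for $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathcal T$ consist of all finite-index normal subgroups in the residually finite case, and of all open normal subgroups in the profinite case. Call a box $aT$ commutative if $B_0(a,T)$ is abelian.

Suppose that some box $\Omega$ contains no commutative box. Then every box inside $\Omega$ has points $b,b'$ with $[w(b),w(b')]\neq1$. Choosing a sufficiently small $T\in\mathcal T$ that avoids this commutator, we get two smaller boxes $bT$ and $b'T$ such that no $w$-value on the first commutes with a $w$-value on the second. Iterating, we obtain boxes $\Omega_\sigma$, indexed by the finite binary sequences, such that $\Omega_{\sigma0}$ and $\Omega_{\sigma1}$ lie in $\Omega_\sigma$ and are related in this way. Any points of $\Omega_0,\Omega_{10},\Omega_{110},\ldots$ give an infinite noncommuting set of $w$-values. If $G$ is profinite, then by compactness the boxes along each infinite binary sequence have a common point, and these points give a noncommuting set of $2^{\aleph_0}$ values. In both cases we have a contradiction.

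By Proposition \ref{uniform}(1) there is therefore $T\in\mathcal T$ for which all boxes $aT$ are commutative. So the $w$-values are covered by at most $[G:T]^k$ abelian subgroups.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Our first task is to find a measure on the group. Amenable groups include all finite and abelian groups, and form a class closed under subgroups, quotients, extensions and directed unions. Every amenable group carries a finitely additive probability measure, defined on all subsets and invariant under both left and right translations (see \cite[Ch.~1]{gre}).

\begin{lemma}\label{amen}
A group $G$ with no infinite noncommuting set of commutators is amenable.
\end{lemma}

\begin{proof}
Fix $x\in G$ and let $x^G$ be its conjugacy class. The normal subgroup $M=[x,G]$ is generated by the commutators $p^{-1}q$ with $p,q\in x^G$. We claim that for each $b\in M$ the class $x^G$ meets only finitely many left cosets of $C_G(b)$. It is enough to consider $b=p^{-1}q$. Suppose that $u_1,u_2,\ldots\in x^G$ lie in distinct left cosets of $C_G(b)$. Applying Ramsey's theorem twice, we find $i\neq j$ such that $p^{-1}u_i$ commutes with $p^{-1}u_j$, and $q^{-1}u_i$ commutes with $q^{-1}u_j$. Then $u_i^{-1}u_j$ commutes with both $p^{-1}u_i$ and $q^{-1}u_i$, and hence with $(p^{-1}u_i)(q^{-1}u_i)^{-1}=b$. This contradiction proves the claim.

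Thus the set $\{ubu^{-1};\ u\in x^G\}$ is finite for each $b\in M$. Since $M=[x^{-1},G]$, the same holds for the class of $x^{-1}$. Each $g\in M$ is a product of conjugates of $x^{\pm1}$, so $\{ubu^{-1};\ u\in g^G\}$ is finite for all $g,b\in M$. If $L$ is a finitely generated subgroup of $M$, we deduce that all conjugacy classes of $L/Z(L)$ are finite. Hence $L/Z(L)$ is central-by-finite and $L$ is amenable. So $M$ is amenable. As $G'$ is generated by the amenable normal subgroups $[x,G]$, the result follows.
\end{proof}

We will need the following two theorems. The first is the BFC-theorem \cite{bhn}. The second is due to Schlichting \cite{sch} and to Bergman and Lenstra \cite{BL}.

\begin{proposition}\label{quoted}
Let $H$ be a group.
\begin{enumerate}
\item If the conjugacy classes of $H$ are finite of bounded size, then $H'$ is finite.
\item If $C\leq H$ and the indices $[C:C\cap C^h]$, where $h\in H$, are finite and bounded, then $H$ has a normal subgroup $L$ such that $L\cap C$ has finite index in both $L$ and $C$.
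\end{enumerate}
\end{proposition}

From here up to Proposition \ref{cover}, $G$ is an amenable group with a fixed two-sided invariant measure $m$. A subgroup $H$ has measure $1/[G:H]$, which is zero if the index is infinite. Further,
\begin{equation}\label{gen}
\text{if } 1\in P=P^{-1} \text{ and } m(P)>0, \text{ then } \langle P\rangle=P^r \text{ for some } r.
\end{equation}
Indeed, otherwise we could pick $g_i\in P^{3i+1}\setminus P^{3i}$ for all $i$, and the sets $g_iP$ would be pairwise disjoint. This is the argument of \cite[Lemma 2.1]{ebe}.

For $S\subseteq G\times G$ write $S_x=\{y;\ (x,y)\in S\}$. Call $S$ negligible if for every $\epsilon>0$ the set $\{x;\ m(S_x)\geq\epsilon\}$ has measure zero. A finite union of negligible sets is negligible. We say that a subgroup $C$ virtually contains a subgroup $L$ if $[L:L\cap C]$ is finite.

The second half of the next proof is modelled on P. M. Neumann's theorem on the commuting probability \cite{pmn}. For its variants in other settings see \cite{ebe,DS,toi}.

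\begin{lemma}\label{dense}
Let $C\leq G$ and suppose that $S=\{(x,y);\ [x,y]\in C\}$ is not negligible. Then $C$ virtually contains $T'$ for some normal subgroup $T$ of finite index in $G$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $P_0=\{x;\ m(S_x)\geq\epsilon\}$ has positive measure, and let $x\in P_0$. We use the identity
\begin{equation}\label{right}
[x,yg]=(g^x)^{-1}[x,y]\,g.
\end{equation}
It shows that if $y,yg\in S_x$, then $g\in C$ if and only if $g\in xCx^{-1}$. Put $D=C\cap xCx^{-1}$. It follows that the sets $S_xg$ are pairwise disjoint as $g$ runs over a right transversal of $D$ in $C$, and also as $g$ runs over a right transversal of $D$ in $xCx^{-1}$. Hence $D$ has index at most $1/\epsilon$ in both groups.

Let $P$ be the set of all $x\in G$ satisfying this last condition. Then $P=P^{-1}$ and $P$ contains $P_0\cup C$. By (\ref{gen}) the subgroup $H=\langle P\rangle$ equals $P^r$ for some $r$, and it has finite index. Since
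$$[C:C\cap C^{gh}]\leq[C:C\cap C^g]\,[C:C\cap C^h],$$
we have $[C:C\cap C^h]\leq\epsilon^{-r}$ for all $h\in H$. Let $L$ be the normal subgroup of $H$ provided by Proposition \ref{quoted}(2), and use bars for images in $H/L$. The group $\overline C$ has finite order, say $f$.

Take $x\in P_0$ again. There is $y\in S_x$ with $m(S_x\cap yH)\geq\epsilon\, m(H)$. Put $z=x^y$, so that $z\in xC\subseteq H$. If $h\in H$ and $yh\in S_x$, then $z^h\in xC=zC$. Therefore all such $h$ lie in at most $f$ cosets of the inverse image of $C_{\overline H}(\overline z)$. So $z$ belongs to the set
$$B=\{g\in H;\ \overline g \text{ has at most } f/\epsilon \text{ conjugates in } \overline H\}.$$
Thus $P_0\subseteq BC$. As $BC$ is a union of $f$ translates of $B$, we get $m(B)>0$. By (\ref{gen}) the subgroup $H_1=\langle B\rangle$ has finite index and equals a power of $B$. The conjugacy classes of $\overline{H_1}$ are then of bounded size, and $H_1'L/L$ is finite by Proposition \ref{quoted}(1). Hence $C$ virtually contains $H_1'$, and we can take for $T$ the core of $H_1$ in $G$.
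\end{proof}

In the next two lemmas $T$ is a normal subgroup of finite index in $G$, the elements $x,y\in G$ are fixed, and $K=\langle T,x,y\rangle$. We have
\begin{equation}\label{TK}
[T,K]=[T,x^{-1}]\,[T,y^{-1}]\,T'.
\end{equation}
By Schur's theorem \cite[Theorem 4.12]{rob} a central-by-finite group has finite commutator subgroup. So $[T,K]$ has finite index in $K'$.

\begin{lemma}\label{cell}
Let $C$ be a subgroup virtually containing $T'$. If the set of pairs $(u,v)\in xT\times yT$ with $[u,v]\in C$ is not negligible, then $C$ virtually contains $K'$.
\end{lemma}

\begin{proof}
Since $[CT':C]$ is finite, we can assume that $T'\leq C$. Changing $x$ and $y$ within their cosets, we can also assume that $[x,y]\in C$. The maps $\lambda(s)=[y^{-1},s]^{yx}$ and $\mu(t)=[t,x^{-1}]^{yx}$ induce endomorphisms of $T/T'$. By (\ref{id}), for $s,t\in T$ we have $[sx,ty]\in C$ if and only if $\lambda(s)\mu(t)$ belongs to $C_0=C\cap T$.

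For some $s$ the set of suitable $t$ has positive measure. This set is a coset of $\mu^{-1}(C_0)$, and so $C_0$ has finite index in $C_1=C_0\,\mu(T)$. Further, the set of those $s$ for which a suitable $t$ exists has positive measure and lies in $\lambda^{-1}(C_1)$. So $C_1$ has finite index in $C_1\lambda(T)$. The last subgroup contains $[T,K]$ by (\ref{TK}), and the lemma follows.
\end{proof}

\begin{lemma}\label{positive}
Let $D$ be a subgroup of finite index in $K'$. Then the set $S$ of pairs $(u,v)\in xT\times yT$ with $[u,v]\in[x,y]D$ is not negligible.
\end{lemma}

\begin{proof}
We can assume that $D$ is normal in $K'$ and $D\leq T$. Note that $D$ may still have infinitely many conjugates in $K$. Let $\mathcal L$ be the finite set of subgroups between $D$ and $K'$. Consider those members of $\mathcal L$ that have only finitely many conjugates in $K$, and let $E$ be the intersection of all their conjugates. Then $E$ is normal in $K$ and of finite index in $K'$. Put $d=[K':D]$ and $e=[K':E]$.

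For $u\in K$ set $L_u=(uDu^{-1})D$. Both $L_u$ and $(L_u)^u$ belong to $\mathcal L$. For given $L,L^*\in\mathcal L$ the set $\{u\in K;\ L^u=L^*\}$ is empty or a coset of $N_K(L)$. Hence the set $R$ of those $u\in K$ for which $L_u$ has infinitely many conjugates in $K$ has measure zero. For $u\in K\setminus R$ we have $E\leq L_u$.

Every element of $K/E$ has at most $e$ conjugates. So the subgroup $Z$ of all elements of $T$ commuting with $x$ and $y$ modulo $E$ has finite index in $G$. Let $u=xs$, where $s\in Z$, and assume that $u\notin R$. The subgroup $Z_s=\{t\in Z;\ [s,t]\in E\}$ has index at most $e$ in $Z$, and $[u,v]\in[x,y]E$ for every $v\in yZ_s$.

Choose a subset $F$ of $uDu^{-1}$ such that $|F|\leq d$ and $L_u=FD$. Since $E\subseteq FD$, for each $v\in yZ_s$ there is $g\in F$ with $[u,v]g\in[x,y]D$. We have $g^u\in D$, so (\ref{right}) gives $[u,vg]\in[x,y]D$. Also $vg\in yT$. Thus $yZ_s\subseteq S_uF^{-1}$, whence $m(S_u)\geq m(Z)/(de)$. This holds for all $u$ in the set $xZ\setminus R$, which has positive measure.
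\end{proof}

We can now prove the covering lemma mentioned in the introduction.

\begin{proposition}\label{cover}
Let $G$ be an amenable group, $N$ a normal subgroup of finite index, and $C_1,\ldots,C_n$ subgroups of $G$. Then $G$ has a normal subgroup $T\leq N$ of finite index with the following property. Whenever $x,y\in G$ are such that
$$\{[u,v];\ u\in xN,\ v\in yN\}\subseteq C_1\cup\cdots\cup C_n,$$
some $C_i$ contains $[x,y]$ and virtually contains $\langle T,x,y\rangle'$.
\end{proposition}

\begin{proof}
Let $S_i=\{(u,v);\ [u,v]\in C_i\}$. By Lemma \ref{dense} we can choose $T\leq N$ so that $C_i$ virtually contains $T'$ whenever $S_i$ is not negligible. Given $x$ and $y$ as in the statement, put $K=\langle T,x,y\rangle$. Let $D$ be the intersection of $K'$ with all those $C_i$ that virtually contain $K'$, and let $S$ be the set defined in Lemma \ref{positive}. It is covered by the $S_i$ and is not negligible, so some $S\cap S_i$ is not negligible. By Lemma \ref{cell} this $C_i$ virtually contains $K'$, and therefore $D\leq C_i$. Since $C_i$ meets the coset $[x,y]D$, it contains $[x,y]$.
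\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are obvious. Also (4) implies (3), because only finitely many subgroups contain $T$ and a central-by-finite group is a union of finitely many abelian subgroups.

Assume (1). By Lemma \ref{amen} the group $G$ is amenable. We will show that $G'$ is virtually abelian by applying Proposition \ref{uniform}(2) to the word $[x_1,x_2]$ and the family of all finite-index normal subgroups. For this word (\ref{TK}) gives $B_1((x,y),T)=[T,\langle T,x,y\rangle]$.

Let $xN\times yN$ be a box and $Y_0$ the set of commutators $[u,v]$ with $u\in xN$ and $v\in yN$. If $Y_j$ contains two elements that do not commute, let $c_j$ be one of them and put $Y_{j+1}=Y_j\setminus C_G(c_j)$. This set is nonempty. The elements $c_0,c_1,\ldots$ form a noncommuting set, so the process stops at a nonempty set $Y_l$ generating an abelian subgroup $C$. We have
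$$Y_0\subseteq C\cup C_G(c_0)\cup\cdots\cup C_G(c_{l-1}).$$
Take $(u,v)$ in the box with $[u,v]\in Y_l$. The only member of this covering that contains $[u,v]$ is $C$. By Proposition \ref{cover} there is a finite-index normal subgroup $T\leq N$ such that $\langle T,u,v\rangle'$ is virtually abelian. This verifies the hypothesis of Proposition \ref{uniform}(2).

Consequently there is a normal subgroup $T$ of finite index such that $[T,\langle T,x,y\rangle]$ is virtually abelian for all $x,y\in G$. As $x$ runs over a transversal of $T$, the subgroups $[T,x]T'$ are normal in $T$ and their product is $[T,G]$. Any two of them, equal or not, virtually commute. By Lemma \ref{virt} the group $[T,G]$ is virtually abelian. It has finite index in $G'$ by Schur's theorem, so $G'$ is virtually abelian.

Let $A$ be an abelian normal subgroup of finite index in $G'$. Two elements of a coset $cA$, where $c\in G'$, commute if and only if they lie in the same coset of $C_A(c)$. Thus commutation is an equivalence relation on $cA$. By (1) the commutators lying in $cA$ fall into finitely many classes, and each class generates an abelian subgroup. This proves (3).

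Now assume (3). Again $G$ is amenable. Let $T$ be given by Proposition \ref{cover} for $N=G$ and a finite covering of the commutators by abelian subgroups. Fix $K=\langle T,x,y\rangle$. Each commutator $[u,v]$ with $\langle T,u,v\rangle=K$ belongs to an abelian subgroup virtually containing $K'$. So $K'$ is virtually abelian and each such commutator has centralizer of finite index in $K'$. These commutators generate a normal subgroup of $K$, modulo which every element of $xT$ commutes with every element of $yT$. The quotient is therefore abelian, and they generate $K'$. Hence all conjugacy classes of $K'$ are finite. Since $K'$ is generated by an abelian subgroup of finite index together with finitely many elements, it is central-by-finite. This proves (4).

It remains to obtain the bounds. Suppose that all noncommuting sets of commutators have at most $n$ elements. If $G'$ has an abelian subgroup of index $r$, the argument with cosets given above produces a covering by at most $n\cdot r!$ abelian subgroups. So we only need to bound $r$. If this is impossible, there are groups $G_1,G_2,\ldots$, all satisfying the hypothesis for the same $n$, such that $G_i'$ has no abelian subgroup of index at most $i$. Their nonprincipal ultraproduct $G$ satisfies the hypothesis too, by \L o\'s's theorem.

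Let $A$ be maximal among the abelian subgroups of finite index in $G'$, with right transversal $g_1=1,g_2,\ldots,g_r$. Then $C_{G'}(A)=A$. Choosing for each $j>1$ an element of $A$ that does not commute with $g_j$, we get a finite set $F$ with $C_{G'}(F)=A$. Consider the elements $g_jcg_l^{-1}$, where $c$ is a commutator. For any $j$ and $c$ there is $l$ such that this element centralizes $F$, and all elements of this form that centralize $F$ commute with one another. This is a first-order property of the elements of $F$ and $g_1,\ldots,g_r$. So infinitely many of the groups $G_i$ contain elements with the same property, which we denote by the same symbols. In such a group let $A_i$ be the abelian subgroup generated by those $g_jcg_l^{-1}$ that centralize $F$. The set $A_ig_1\cup\cdots\cup A_ig_r$ contains $1$ and is closed under right multiplication by commutators, so it contains $G_i'$. Hence $[G_i':G_i'\cap A_i]\leq r$, a contradiction for $i\geq r$.
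\end{proof}

\section{Proof of Theorem \ref{main3}}

We begin with the example.

\begin{lemma}\label{example}
For each odd prime $p$ there is a pro-$p$ group $G$ whose commutators are covered by finitely many closed abelian subgroups while $G''$ is infinite.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior algebra on generators $e_1,e_2,e_3$ over the field with $p$ elements, and $J$ the ideal that they generate. The finite $p$-group $Q=1+J$ acts by right multiplication on the Cartesian product $M$ of infinitely many copies of $\Lambda$. Let $G=M\rtimes Q$.

Take $g=1+a$ and $h=1+b$ in $Q$, and let $a_1,b_1$ be the components of $a,b$ of degree one. Elements of degree two are central and $J^4=0$. Therefore $gh-hg=2a_1b_1$ and $a\,a_1b_1=b\,a_1b_1=0$. It follows that
$$[g,h]=1+g^{-1}h^{-1}(gh-hg)=1+2a_1b_1$$
and that $[g,h]$ centralizes the closed subgroup $B=Ma+Mb$ of $M$. This subgroup is normal in $M\langle g,h\rangle$, and $M/B$ is central in the quotient. Hence every commutator of an element of $gM$ with an element of $hM$ lies in the closed abelian subgroup $\langle[g,h]\rangle B$. So $|Q|^2$ such subgroups cover all commutators of $G$.

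On the other hand, $G'$ contains $Me_3$ and $1+2e_1e_2$. Thus $G''$ contains the infinite subgroup $Me_3e_1e_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In view of Lemma \ref{example} only the first two assertions need proof. Let $T$ be as in Theorem \ref{main2}(4). Choose an abelian normal subgroup $A$ of $G'$ which has finite index $e$ in $G'$ and is contained in $T$.

Let $c=[x,y]$ be a commutator and $K=\langle T,x,y\rangle$. By Schur's theorem $K''$ is finite. Since $[A,c]\leq K'$ and $c\in K'$, the subgroup $[A,c,c]$ is finite. Let $\gamma$ be the endomorphism $a\mapsto[a,c]$ of $A$. As $c^e\in A$, we have $(1+\gamma)^e=1$, and so $[A,c]^e\leq[A,c,c]$. Thus $[A,c]$ has finite exponent. This subgroup depends only on the coset $cA$, so $[A,G']$ is a product of finitely many subgroups of this kind and has finite exponent as well. Another application of Schur's theorem shows that $G''/[A,G']$ is finite. Hence $G''$ has finite exponent.

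Suppose now that $G$ is finitely generated. Then $T/T'$ is a finitely generated abelian group, and therefore so is $A/(A\cap T')$. The image of $A\cap T'$ under $\gamma$ lies in the finite group $K''$. It follows that the abelian group $[A,c]$ is finitely generated and, having finite exponent, is finite. So $C_A(c)$ has finite index in $A$. There are only finitely many such centralizers, and their intersection is central in $G'$. We conclude that $G'$ is central-by-finite, and hence $G''$ is finite.
\end{proof}

\end{document}
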